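\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newcommand{\Sto}{\mathbb{S}\mathrm{to}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bth}{\overline{\theta}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

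\begin{document}

\title[A maximum principle for Stokes data]{A maximum principle for Stokes data;\\ Wild character varieties without fission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof will be given of Boalch's theorem that spaces of Stokes representations are smooth and quasi-Hamiltonian. The inductions on levels, poles and genus will be replaced by one maximum principle on a finite set of heights.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group, with an invariant nondegenerate symmetric bilinear form on its Lie algebra $\g$. The $G$-character variety of a surface with $m\ge1$ boundary circles is Poisson. Alekseev--Malkin--Meinrenken \cite{AMM} gave a finite dimensional explanation: it is the quotient of the quasi-Hamiltonian $G^m$-space
$$\Hom(\Pi,G),$$
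where $\Pi$ is the fundamental groupoid with one basepoint on each circle.

These spaces parameterise the monodromy of connections with regular singularities. Boalch \cite{gbs} extended the picture to irregular singularities, where Stokes data must be included, and so constructed the Poisson wild character varieties. The purpose of this article is to give a direct and elementary proof of his main theorem.

\subsection{Statement of the result}

Let $T\subset G$ be a maximal torus with Lie algebra $\lt$. An \emph{irregular curve} is a compact connected Riemann surface $\Sigma$, possibly with boundary, with finitely many interior marked points, each carrying an \emph{irregular type} $Q_i$. This is a $\lt$-valued meromorphic germ, taken modulo holomorphic germs.

The real oriented blow-up $\wh\Sigma$ at the marked points has boundary circles $\partial_1,\dots,\partial_m$, and we assume $m\ge 1$. Put $Q_i=0$ for the circles already present in $\Sigma$. Each $\partial_i$ is oriented as a small positive loop around a marked point would be, and is given a basepoint $b_i$. As will be recalled in \S\ref{sn: stokes}, $Q_i$ determines

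1) its centraliser $H_i\subset G$, a connected reductive group,

2) a finite set $\IA_i\subset\partial_i$ of singular directions, and

3) for each $d\in\IA_i$ a unipotent group $\Sto_d\subset G$, normalised by $H_i$.

Remove from $\wh\Sigma$ one interior point next to each singular direction, and let $\Pi$ be the fundamental groupoid of the resulting surface $\wt\Sigma$, based at $\{b_1,\dots,b_m\}$. Paths are composed from right to left. For $d\in\IA_i$ let $\wh\gamma_d$ be a loop which follows $\partial_i$ from $b_i$ to $d$, makes a positive turn around the adjacent puncture and returns the same way. It is well defined up to conjugation by powers of the loop $\partial_i$. The space of \emph{Stokes representations} is
$$\Hom_\IS(\Pi,G)=\{\rho\in\Hom(\Pi,G)\mid \rho(\partial_i)\in H_i,\ \rho(\wh\gamma_d)\in\Sto_d\text{ for all }i,d\}.$$
An element $(k_1,\dots,k_m)$ of $\bH=H_1\times\cdots\times H_m$ acts on it, replacing $\rho(\gamma)$ by $k_j\rho(\gamma)k_i^{-1}$ when $\gamma$ runs from $b_i$ to $b_j$.

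\begin{thm}[\cite{gbs} Theorems 1.1, 8.2]\label{thm: main}
For every irregular curve, $\Hom_\IS(\Pi,G)$ is a smooth affine variety. It carries a canonical algebraic two-form making it a quasi-Hamiltonian $\bH$-space with moment map
$$\mu(\rho)=\bigl(\rho(\partial_1)^{-1},\dots,\rho(\partial_m)^{-1}\bigr).$$
\end{thm}

Varieties are not required to be irreducible. The two-form obtained here is the same as that of \cite{gbs}, so it induces the same Poisson structure on the wild character variety $\Hom_\IS(\Pi,G)/\bH$.

The substance of the theorem is smoothness and the nondegeneracy axiom (QH3). These are delicate because the functions $\alpha\circ Q_i$, for roots $\alpha$, may have poles of several different orders (levels). The proof in \cite{gbs}, which extends \cite{saqh,fission}, first checks the axioms for the fission spaces, in which two opposite unipotent radicals alternate (Theorem 3.1 there). It then shows that the two-form is compatible with rotating, regrouping and nesting the unipotent groups (Proposition 5.1, Lemma 6.1, Theorem 6.4). Next it refactorises arbitrary Stokes data level by level along a chain of Levi subgroups (\S7.2). Finally it applies the fusion and reduction theorems of \cite{AMM}.

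The decomposition by levels is also used in the twisted case \cite{twcv} and in the recent work \cite{HY}. Li-Bland--\v{S}evera \cite{LS} rederived the fission spaces from a general reduction theorem in Dirac geometry. Shende--Takeda \cite{ST} obtained a shifted Lagrangian counterpart of the theorem, for Stokes filtered local systems, from Calabi--Yau structures on categories of microlocal sheaves. Even in the tame case, the recent account \cite{Mei} turns to Dirac geometry to prove (QH3).

\subsection{Strategy}

We will write $\Hom_\IS(\Pi,G)$ as the solution set of a single relation $f_N\cdots f_1=1$. A failure of smoothness or of (QH3) then produces a solution of a linear recursion around each boundary circle. To see that the solution vanishes, give its component in the root space $\g_\alpha$ the \emph{height} $\re\alpha(Q_i)$, evaluated on a small circle, and examine a highest nonzero component (Proposition \ref{prop: max}). All the levels are treated at once. No theorem of \cite{gbs} or \cite{AMM} is used. The only inputs are the Maurer--Cartan equation, the basic structure of reductive groups and the standard generators for a surface.

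Several ingredients are borrowed. The two-form attached to a relation comes from the group cohomology approach to character varieties \cite{Gol,Wei,GHJW}, and such forms are applied to Stokes data in \cite{saqh,gbs,LS,BT}. The checks of (QH1) and (QH2) are the usual telescoping ones, and our labels on the corners of the relation are a cochain version of the Poincar\'e duality used in \cite{Gol}. The group in \S\ref{sn: choices} is due to \v{S}evera \cite{Sev} (see also \cite{Mei}). The heights are those plotted in the classical Stokes diagram, and their leading terms are the sine waves used for one level in \cite{gbs} \S7.2. Proposition \ref{prop: max} is similar in spirit to the uniqueness of Stokes gradings in \cite{tops}. What appears to be new is the extremal argument proving it, and its use in Proposition \ref{prop: key} to get smoothness and (QH3) together.

Section \ref{sn: qh} fixes the conventions and computes with the two-form of a word. Section \ref{sn: stokes} defines the Stokes groups and proves the maximum principle. Section \ref{sn: proof} deduces smoothness and the three axioms. Section \ref{sn: choices} shows that the two-form is canonical and compares it with that of \cite{gbs}.

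\section{Quasi-Hamiltonian geometry of words}\label{sn: qh}

\subsection{Notation}

The conventions are those of \cite{gbs}. Write $\theta,\bth$ for the left and right invariant Maurer--Cartan forms. For maps $f,f'$ to $G$ one has $f^*\bth=\Ad_f f^*\theta=-(f^{-1})^*\theta$ and
\begin{equation}\label{eq: mc}
(ff')^*\theta=\Ad_{f'}^{-1}f^*\theta+f'^*\theta,\qquad
(ff')^*\bth=f^*\bth+\Ad_f f'^*\bth .
\end{equation}
For $\g$-valued one-forms, $(\xi,\eta)$ is the two-form taking $u,v$ to $(\xi(u),\eta(v))-(\xi(v),\eta(u))$, so that $(\xi,\eta)=-(\eta,\xi)$. The three-form $(\xi\eta\zeta)=\frac12(\xi,[\eta,\zeta])$ is symmetric in its arguments, and $d\theta=-\frac12[\theta,\theta]$. The fundamental vector field of a Lie algebra element $Z$ is $v_Z=-\frac{d}{dt}(e^{tZ}\cdot x)|_{t=0}$.

Let $K$ be a complex reductive group with an invariant nondegenerate symmetric form on $\Lie(K)$. A \emph{quasi-Hamiltonian $K$-space} is a complex $K$-manifold $M$, with an invariant two-form $\omega$ and a map $\mu:M\to K$ equivariant for conjugation, such that:

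\smallskip
\noindent(QH1) $6\,d\omega=\mu^*(\theta^3)$,

\noindent(QH2) $\omega(v_Z,\cdot\,)=\frac12(Z,\mu^*\theta+\mu^*\bth)$ for all $Z\in\Lie(K)$,

\noindent(QH3) $\Ker\omega\cap\Ker d\mu=0$ at every point.

\subsection{The two-form of a word}

Let $f_1,\dots,f_N$ be maps from a smooth variety $E$ to $G$. Put $p_k=f_k\cdots f_1$ and $\xi_k=p_k^*\theta$, with $p_0=1$ and $\xi_0=0$. The two-form of the word $f_N\cdots f_1$ is
\begin{equation}\label{eq: omega}
\omega=\frac12\sum_{k=1}^N(\xi_{k-1},\xi_k).
\end{equation}
Suppose $v$ is a tangent vector at a point $x\in E$, with $p_N(x)=1$ and $dp_N(v)=0$, and let $c\in\g$. Define the \emph{labels} of $(v,c)$ to be
$$X_k=\Ad_{p_k(x)}\bigl(\xi_k(v)+c\bigr)\in\g,\qquad k=0,\dots,N.$$
Thus $X_0=X_N=c$. We think of $X_k$ and $X_{k-1}$ as written to the left and right of the letter $f_k$.

\begin{lem}\label{lem: word}
1) On $E$ one has $6\,d\omega=p_N^*(\theta^3)-\sum_k f_k^*(\theta^3)$.

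2) At the point $x$ the labels satisfy
\begin{align}
f_k^*\bth(v)&=X_k-\Ad_{f_k}X_{k-1},\label{eq: minus}\\
\omega(v,\cdot\,)+(c,\xi_N)&=\sum_{k=1}^N\tfrac12\bigl(X_k+\Ad_{f_k}X_{k-1},\,f_k^*\bth\bigr).\label{eq: plus}
\end{align}

3) If $f_l=f_k^{-1}$ as maps, then $X_k-X_{l-1}=\Ad_{f_k}(X_{k-1}-X_l)$, and the $k$th and $l$th terms of the sum in \eqref{eq: plus} add up to $(X_k-X_{l-1},f_k^*\bth)$.
\end{lem}

\begin{proof}
By \eqref{eq: mc},
\begin{equation}\label{eq: step}
\xi_k-\xi_{k-1}=\Ad_{p_{k-1}}^{-1}f_k^*\theta=\Ad_{p_k}^{-1}f_k^*\bth.
\end{equation}
The Maurer--Cartan equation gives $d(\xi_{k-1},\xi_k)=(\xi_{k-1}\xi_k^2)-(\xi_{k-1}^2\xi_k)$. Cubing \eqref{eq: step} therefore gives
$$f_k^*(\theta^3)=(\xi_k^3)-(\xi_{k-1}^3)-3\,d(\xi_{k-1},\xi_k),$$
and 1) is the sum of these equations.

Evaluating \eqref{eq: step} on $v$ gives \eqref{eq: minus}. Writing $x_k=\xi_k(v)$, it also follows from \eqref{eq: step} that the $k$th term in \eqref{eq: plus} is
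\begin{multline*}
\tfrac12(x_k+x_{k-1}+2c,\ \xi_k-\xi_{k-1})\\
=\tfrac12\bigl((x_{k-1},\xi_k)-(x_k,\xi_{k-1})\bigr)
+(\tfrac12x_k+c,\xi_k)-(\tfrac12x_{k-1}+c,\xi_{k-1}).
\end{multline*}
As $\xi_0=0$ and $x_N=0$, these sum to $\omega(v,\cdot\,)+(c,\xi_N)$.

For 3) use $f_l^*\bth=-\Ad_{f_k}^{-1}f_k^*\bth$. Equation \eqref{eq: minus} for $l$ becomes $f_k^*\bth(v)=X_{l-1}-\Ad_{f_k}X_l$, and comparing with \eqref{eq: minus} for $k$ gives the first claim. The $l$th term in \eqref{eq: plus} becomes $-\frac12(X_{l-1}+\Ad_{f_k}X_l,f_k^*\bth)$, which gives the second.
\end{proof}

\section{Stokes data and the maximum principle}\label{sn: stokes}

\subsection{Heights and Stokes groups}

Choose a local coordinate $z$ and represent an irregular type by its polar part $Q\in z^{-1}\lt[z^{-1}]$. The coefficients of $Q$ act on $\g$ by commuting semisimple operators, so
$$\g=\bigoplus_{q\in\Lambda}\g_q,\qquad \g_q=\{X\in\g\mid [Q,X]=qX\},$$
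where $\Lambda\subset z^{-1}\IC[z^{-1}]$ consists of $0$ and the functions $\alpha\circ Q$ for roots $\alpha$. Note that $\Lambda=-\Lambda$. The centraliser $H$ of $Q$ has Lie algebra $\h=\g_0$ and preserves each $\g_q$. One has $[\g_p,\g_q]\subset\g_{p+q}$. By invariance of the form, $\g_p\perp\g_q$ unless $p+q=0$, so $\g_q$ is paired perfectly with $\g_{-q}$.

\begin{defn}
A nonzero $q\in\Lambda$ with leading term $az^{-n}$ \emph{supports} the direction $d$ if $ae^{-ind}$ is real and negative. A direction is \emph{singular} if some $q$ supports it.
\end{defn}

If $\h=\g$ there are no singular directions. Assume for the rest of this section that $\h\neq\g$, and list the arguments of the singular directions as an increasing sequence $(d_j)_{j\in\IZ}$, with $d_{j+s}=d_j+2\pi$. Given $\varepsilon>0$ define the \emph{height} of $q$ at $d_j$ by
$$w_j(q)=\re q(\varepsilon e^{id_j}).$$
This is additive in $q$ and periodic in $j$.

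\begin{lem}\label{lem: heights}
If $\varepsilon$ is small enough then, for all $j$ and all nonzero $q\in\Lambda$:

1) $w_j(q)\ne w_{j+1}(q)$,

2) $q$ supports $d_j$ if and only if $w_j(q)$ is less than both $w_{j-1}(q)$ and $w_{j+1}(q)$,

3) if $q$ supports $d_j$ then $w_j(q)<0$.
\end{lem}

\begin{proof}
Let $az^{-n}$ be the leading term of $q$ and put $\varphi(t)=\re(ae^{-int})$. The critical points of $\varphi$ are its negative minima, which are the directions supported by $q$, and its maxima, which are those supported by $-q$. All of them are among the $d_j$, so $\varphi$ is strictly monotone on each interval $[d_j,d_{j+1}]$. Hence 1)--3) hold for the numbers $\varphi(d_j)$. As $\varepsilon^nw_j(q)\to\varphi(d_j)$ when $\varepsilon\to0$, the finitely many strict inequalities involved persist for the $w_j(q)$.
\end{proof}

Fix such an $\varepsilon$, and let $\ls_j$ be the sum of the $\g_q$ for which $q$ supports $d_j$. If the leading terms of $p$ and $q$ are real and negative along $d_j$ then so is that of $p+q$. Thus $\ls_j$ is a Lie subalgebra. By 3) it is spanned by root spaces whose roots lie in an open half-space, so it lies in the nilradical of a Borel subalgebra. The \emph{Stokes group}
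$$\Sto_{d_j}=\exp(\ls_j)$$
is therefore a closed connected unipotent subgroup, and it is normalised by $H$. Such a group is the product of the root groups it contains (\cite{Bor} \S14.4), which is how it is defined in \cite{gbs}.

Since $w_j$ is additive, zero on $\h$ and negative on the summands of $\ls_j$, we have
\begin{equation}\label{eq: isotropic}
\ls_j\perp\h\oplus\ls_j.
\end{equation}
For the same reason, expanding $\Ad_S=\exp(\ad_X)$ for $S=\exp(X)\in\Sto_{d_j}$ gives
\begin{equation}\label{eq: lowers}
(\Ad_S-1)\,\h\subset\ls_j,\qquad
(\Ad_S-1)\,\g_p\subset\bigoplus_{w_j(q)<w_j(p)}\g_q .
\end{equation}

\subsection{The maximum principle}

\begin{prop}\label{prop: max}
Suppose that $S_j\in\Sto_{d_j}$ and $Y_j\in\g$ satisfy
\begin{equation}\label{eq: recursion}
Y_j-\Ad_{S_j}Y_{j-1}\in\ls_j,\qquad Y_j\perp\ls_j
\end{equation}
for all $j\in\IZ$. Then the $Y_j$ are all equal, and lie in $\h$.
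\end{prop}

\begin{proof}
Write $Y^q$ for the component of $Y$ in $\g_q$. Call a pair $(j,q)$ \emph{active} if $q\neq0$ and at least one of $Y_{j-1}^q,Y_j^q$ is nonzero. Suppose there is an active pair. There are only finitely many heights, so we may choose one with $w_j(q)$ maximal. By maximality and Lemma \ref{lem: heights} 1),
\begin{equation}\label{eq: two sides}
Y_{j-1}^q\neq0\ \Rightarrow\ w_{j-1}(q)<w_j(q),\qquad
Y_j^q\neq0\ \Rightarrow\ w_{j+1}(q)<w_j(q).
\end{equation}
At least one of these applies, so $q$ does not support $d_j$, by Lemma \ref{lem: heights} 2). Thus elements of $\ls_j$ have no component in $\g_q$, and
$$Y_j^q-Y_{j-1}^q=\sum_{p\in\Lambda}\bigl((\Ad_{S_j}-1)Y_{j-1}^p\bigr)^q .$$
By \eqref{eq: lowers} a nonzero term in this sum would have $p\ne0$ and $w_j(p)>w_j(q)$. Then $(j,p)$ would be a higher active pair, so there is no such term. Hence $Y_j^q=Y_{j-1}^q\ne0$, and both implications in \eqref{eq: two sides} apply. By Lemma \ref{lem: heights} 2) this means that $-q$ supports $d_j$. But then $Y_j\perp\g_{-q}$, so $Y_j^q=0$, a contradiction.

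Thus every $Y_j$ lies in $\h$. Now \eqref{eq: lowers} and \eqref{eq: recursion} give $Y_j-Y_{j-1}\in\h\cap\ls_j=0$.
\end{proof}

\section{Spaces of Stokes representations}\label{sn: proof}

\subsection{The monodromy relation}

Let $\Sigma$ be an irregular curve of genus $g$, and write $M=\Hom_\IS(\Pi,G)$. Number the singular directions $d_1,\dots,d_{s_i}$ on $\partial_i$ in positive order starting from $b_i$, and let each loop $\wh\gamma_{d_j}$ set out along the positive arc from $b_i$ to $d_j$. Then $\partial_i\wh\gamma_{d_{s_i}}\cdots\wh\gamma_{d_1}$ is represented by a simple loop cutting off a collar of $\partial_i$ that contains the adjacent punctures. A Stokes representation takes this loop to
$$W_i=h_iS^i_{s_i}\cdots S^i_1,\qquad\text{where } h_i=\rho(\partial_i),\quad S^i_j=\rho(\wh\gamma_{d_j}).$$

The complement of the collars is a surface of genus $g$ with $m$ boundary circles. Choose standard generating paths for it: $2g$ loops at $b_1$, with images $A_r,B_r\in G$, and a path from $b_1$ to $b_i$ for each $i\geq2$, with image $C_i\in G$. By van Kampen's theorem these paths and the loops $\partial_i,\wh\gamma_d$ generate $\Pi$, subject only to the usual surface relation. Thus $M$ is the closed subvariety $R^{-1}(1)$ of the smooth affine variety
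$$E=G^{2g}\times G^{m-1}\times\prod_{i=1}^m\Bigl(H_i\times\prod_{d\in\IA_i}\Sto_d\Bigr),$$
where $R:E\to G$ is the map
\begin{equation}\label{eq: relation}
R=[A_1,B_1]\cdots[A_g,B_g]\;W_1\;(C_2^{-1}W_2C_2)\cdots(C_m^{-1}W_mC_m)
\end{equation}
and $[A,B]=ABA^{-1}B^{-1}$.

Spell out \eqref{eq: relation} as a word $f_N\cdots f_1$ in the coordinates of $E$ and their inverses, and let $\omega$ be its two-form \eqref{eq: omega}. Each of $A_r,B_r,C_i$ occurs as a pair of inverse letters, and each of $h_i,S^i_j$ occurs once. Smoothness and (QH3) are both cases of the next statement.

\begin{prop}\label{prop: key}
Let $\rho\in M$, $v\in T_\rho E$ and $c\in\g$. Suppose that $dR(v)=0$, that $dh_i(v)=0$ for all $i$, and that
$$\omega(v,\cdot\,)+(c,R^*\theta)=0\quad\text{on }T_\rho E.$$
Then $v=0$ and $c=0$.
\end{prop}

\begin{proof}
Let $X_0,\dots,X_N$ be the labels of $(v,c)$. Since $c=X_0$ and \eqref{eq: minus} determines $v$, it is enough to show that they all vanish. The sum in \eqref{eq: plus} is zero, and $E$ is a product, so the terms belonging to each coordinate add up to zero separately.

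First consider a pair of inverse letters $f_l=f_k^{-1}$. This coordinate ranges over all of $G$, so Lemma \ref{lem: word} 3) gives
$$X_k=X_{l-1},\qquad X_{k-1}=X_l.$$
For a commutator $f_{k+4}f_{k+3}f_{k+2}f_{k+1}$ these equations read $X_k=X_{k+3}=X_{k+2}=X_{k+1}=X_{k+4}$. For a factor $C_i^{-1}W_iC_i$ they say that its two outer labels agree, and that the labels at the two ends of $W_i$ agree. Working inwards from $X_0=X_N=c$, the labels at the two ends of $W_1$ are both $c$, and so is every label not adjacent to a letter of some $W_i$. It remains to show that the labels along each $W_i$ vanish.

Fix $i$ and drop it from the notation. Let $Y_0,Y_1,\dots,Y_s,Y_0$ be the labels along $W=hS_s\cdots S_1$, read from the right. For the letter $h$, equations \eqref{eq: minus} and \eqref{eq: plus} give $Y_0-\Ad_hY_s=0$ and $Y_0+\Ad_hY_s\perp\h$. Thus
\begin{equation}\label{eq: closing}
Y_0=\Ad_hY_s,\qquad Y_0\perp\h.
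\end{equation}
If $s=0$ then $\h=\g$, so $Y_0=0$ as required. Otherwise, for the letter $S_j$ the same two equations give
$$Y_j-\Ad_{S_j}Y_{j-1}\in\ls_j,\qquad Y_j+\Ad_{S_j}Y_{j-1}\perp\ls_j.$$
Since $\ls_j\perp\ls_j$, adding them shows that \eqref{eq: recursion} holds for $1\le j\le s$. By \eqref{eq: closing} we can extend both sequences to all $j\in\IZ$ by
$$Y_{j+s}=\Ad_h^{-1}Y_j,\qquad S_{j+s}=h^{-1}S_jh,$$
and \eqref{eq: recursion} then holds for all $j$, because $h$ normalises each $\ls_j$. By Proposition \ref{prop: max} every $Y_j$ equals $Y_0$ and lies in $\h$. The form is nondegenerate on $\h$ and $Y_0\perp\h$, so they are all zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

We will show that $M$ is smooth and that the restriction of $\omega$ satisfies the axioms. Independence of the generating paths is Proposition \ref{prop: canonical} below.

\medskip
\noindent{\bf Proof of smoothness.}
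Take $v=0$ in Proposition \ref{prop: key}. It says that at any $\rho\in M$ no nonzero $c\in\g$ is orthogonal to the image of $R^*\theta:T_\rho E\to\g$. So $1$ is a regular value of $R$, and $M$ is a smooth affine variety with $T_\rho M=\Ker R^*\theta$.

\medskip
\noindent{\bf Proof of (QH1).}
Restrict Lemma \ref{lem: word} 1) to $M$, where $p_N=1$. Inverse letters cancel, as $(f^{-1})^*(\theta^3)=-f^*(\theta^3)$. The letters $S^i_j$ contribute nothing, as their Lie algebras are isotropic by \eqref{eq: isotropic}. This leaves $6\,d\omega=-\sum h_i^*(\theta^3)=\mu^*(\theta^3)$.

\medskip
\noindent{\bf Proof of (QH2).}
On $M$ the map $p_k$ evaluates $\rho$ on a path from $b_1$ to some basepoint $b_{i(k)}$. Hence an element of $\bH$ conjugates all the $\xi_k$ by its first component, and $\omega$ is invariant. Clearly $\mu$ is equivariant.

For $Z=(Z_1,\dots,Z_m)\in\Lie(\bH)$, differentiating the action gives $\xi_k(v_Z)=Z_1-\Ad_{p_k}^{-1}Z_{i(k)}$. So the labels of $(v_Z,-Z_1)$ are $X_k=-Z_{i(k)}$. If $f_l=f_k^{-1}$ is a pair of inverse letters then $i(k)=i(l-1)$, so the pair contributes nothing to \eqref{eq: plus}, by Lemma \ref{lem: word} 3). A letter $f$ of $W_i$ contributes $-\frac12(Z_i,f^*\theta+f^*\bth)$, and for $f=S^i_j$ this is zero by \eqref{eq: isotropic}. Since $\xi_N=0$ on $M$ we get
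$$\omega(v_Z,\cdot\,)=-\tfrac12\sum_i(Z_i,h_i^*\theta+h_i^*\bth)=\tfrac12(Z,\mu^*\theta+\mu^*\bth).$$

\medskip
\noindent{\bf Proof of (QH3).}
Let $v\in T_\rho M$ lie in the kernels of $d\mu$ and of $\omega|_M$. Then $dh_i(v)=0$ for all $i$. The linear form $\omega(v,\cdot\,)$ on $T_\rho E$ vanishes on $\Ker R^*\theta$, so it equals $-(c,R^*\theta)$ for some $c\in\g$. By Proposition \ref{prop: key}, $v=0$. \qed

\section{Independence of choices}\label{sn: choices}

\subsection{An intrinsic formula}

Given a smooth variety, let $\cG$ be the set of pairs $(f,\sigma)$ consisting of a map to $G$ and a two-form. Following \cite{Sev}, define
$$(f,\sigma)(f',\sigma')=\bigl(ff',\ \sigma+\sigma'-\tfrac12(f^*\theta,f'^*\bth)\bigr).$$
By \eqref{eq: mc}, both ways of bracketing a triple product produce the extra term
$$-\tfrac12\bigl((f^*\theta,f'^*\bth)+(f'^*\theta,f''^*\bth)+(f^*\theta,\Ad_{f'}f''^*\bth)\bigr).$$
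So $\cG$ is a group, in which the pairs $(1,\sigma)$ are central and $(f,\sigma)^{-1}=(f^{-1},-\sigma)$. By \eqref{eq: step} we have $(f_k^*\theta,p_{k-1}^*\bth)=-(\xi_{k-1},\xi_k)$. Hence the two-form of any word is given by
\begin{equation}\label{eq: product}
(f_N,0)\cdots(f_1,0)=(p_N,\omega).
\end{equation}

\begin{prop}\label{prop: canonical}
The two-form on $M$ does not depend on the generating paths used to write the relation \eqref{eq: relation}.
\end{prop}

\begin{proof}
Take the group $\cG$ of the variety $M$. Each $\gamma\in\Pi$ defines a map $e_\gamma:M\to G$, $\rho\mapsto\rho(\gamma)$. The groupoid $\Pi$ is free, since its one relation can be solved for $\partial_1$. So $\gamma\mapsto e_\gamma$ lifts to a homomorphism
$$\Pi\to\cG;\qquad\gamma\mapsto(e_\gamma,\psi(\gamma)).$$
Fix one such lift. Now take any system of generating paths, and apply the lift to its relation $\gamma_N\cdots\gamma_1=1$. By \eqref{eq: product} this gives $\omega+\sum\psi(\gamma_k)=0$. Inverse letters cancel, so
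\begin{equation}\label{eq: intrinsic}
\omega=-\sum_{i=1}^m\Bigl(\psi(\partial_i)+\sum_{d\in\IA_i}\psi(\wh\gamma_d)\Bigr).
\end{equation}
The only choices left on the right are those of the loops $\wh\gamma_d$, up to conjugation by powers of $\partial_i$. Suppose $\wh\gamma_d'\partial_i=\partial_i\wh\gamma_d$. The extra terms in the two corresponding products in $\cG$ vanish by \eqref{eq: isotropic}, so $\psi(\wh\gamma_d')=\psi(\wh\gamma_d)$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Comparison with the fusion product}

It remains to justify the remark that $\omega$ is the two-form of \cite{gbs}. For the word $C^{-1}hS_s\cdots S_1C$ put $b=hS_s\cdots S_1$, and let $\gamma_j,\overline\gamma_j$ now denote the pullbacks of $\theta,\bth$ along $S_j\cdots S_1C$. Multiplying out \eqref{eq: product} from the right shows that twice its two-form is
$$-\sum_{j=1}^s(\gamma_j,\gamma_{j-1})+(\overline\gamma_s,h^*\theta)+(\overline\gamma_0,\ b^*\bth+\Ad_b\overline\gamma_0).$$
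This is the formula for the space $\mathcal A(Q)$ in \cite{gbs} Theorem 7.6. Bracketing a commutator as $(AB)(A^{-1}B^{-1})$ shows that twice its two-form is
$$-(A^*\theta,B^*\bth)-(A^*\bth,B^*\theta)-\bigl((AB)^*\theta,(A^{-1}B^{-1})^*\bth\bigr),$$
which is the formula for the internally fused double $\mathbb D$. Lastly, the multiplication in $\cG$ is the fusion rule for moment maps and two-forms. So by \eqref{eq: product}, $\omega|_M$ is the restriction of the two-form of
$$\mathbb D^{\circledast g}\circledast\mathcal A(Q_1)\circledast\cdots\circledast\mathcal A(Q_m)$$
to the subvariety where $C_1=1$ and the $G$-valued moment map is $1$. This is the two-form defined in the proof of \cite{gbs} Theorem 8.2.

\begin{thebibliography}{99}

\bibitem{AMM} A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{BT} M.~Bertola and S.~Tarricone, \emph{Stokes manifolds and cluster algebras}, arXiv:2104.13784.

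\bibitem{saqh} P.~P. Boalch, \emph{Quasi-Hamiltonian geometry of meromorphic connections}, Duke Math. J. \textbf{139} (2007), 369--405.

\bibitem{fission} P.~P. Boalch, \emph{Through the analytic halo: Fission via irregular singularities}, Ann. Inst. Fourier \textbf{59} (2009), 2669--2684.

\bibitem{gbs} P.~P. Boalch, \emph{Geometry and braiding of Stokes data; Fission and wild character varieties}, Ann. of Math. \textbf{179} (2014), 301--365, arXiv:1111.6228.

\bibitem{tops} P.~P. Boalch, \emph{Topology of the Stokes phenomenon}, arXiv:1903.12612.

\bibitem{twcv} P.~P. Boalch and D.~Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem{Gol} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{GHJW} K.~Guruprasad, J.~Huebschmann, L.~Jeffrey, and A.~Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997), 377--412.

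\bibitem{HY} K.~Hiroe and D.~Yamakawa, \emph{Unfolding of wild character varieties}, arXiv:2511.01221.

\bibitem{LS} D.~Li-Bland and P.~\v{S}evera, \emph{Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces}, arXiv:1304.0737.

\bibitem{Mei} E.~Meinrenken, \emph{Introduction to moduli spaces and Dirac geometry}, arXiv:2506.04150.

\bibitem{Sev} P.~\v{S}evera, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, Doc. Math. \textbf{17} (2012), 607--625.

\bibitem{ST} V.~Shende and A.~Takeda, \emph{Calabi--Yau structures on topological Fukaya categories}, arXiv:1605.02721.

\bibitem{Wei} A.~Weinstein, \emph{The symplectic structure on moduli space}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 627--635.

\end{thebibliography}

\end{document}
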